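\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QG}{\Q[G]}
\newcommand{\QGdis}{{}_{\QG}\mathbf{dis}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eue}{\mathbf{e}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

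\title[Ends and cohomological dimension one for t.d.l.c. groups]{Ends and rational discrete cohomological dimension one for arbitrary totally disconnected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castellano showed that the cohomology group $\dH^1(G,\Bi(G))$ detects whether a compactly generated totally disconnected locally compact group $G$ has more than one end. We remove the hypothesis of compact generation (cf.~Theorem~A): for every totally disconnected locally compact group $G$ one has $\dH^1(G,\Bi(G))\neq0$ if, and only if, $G$ has more than one end, and this happens precisely when $G$ splits over a compact open subgroup or is the union of a strictly ascending sequence of compact open subgroups. We also prove, with no finiteness or unimodularity assumption, that $G$ has rational discrete cohomological dimension at most $1$ if, and only if, it is the fundamental group of a graph of profinite groups (cf.~Theorem~B). Both results follow from a version of the Dicks--Dunwoody almost stability theorem for compact open stabilizers (cf.~Theorem~C).
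\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a totally disconnected locally compact (= t.d.l.c.) group. The left $\QG$-modules whose elements have open stabilizers form an abelian category $\QGdis$. Castellano and Weigel \cite{CW} used it to define the rational discrete cohomology $\dH^\bullet(G,-)$, the rational discrete cohomological dimension $\ccd_\Q(G)$, and the standard bimodule $\Bi(G)$, which plays the role of the group algebra. In this paper we determine, for arbitrary $G$, when $\dH^1(G,\Bi(G))\neq0$ and when $\ccd_\Q(G)\leq1$.

We say that $G$ \emph{splits non-trivially over a compact open subgroup} $K$ if
\begin{itemize}
\item[(S1)] $G=H\ast_KJ$ for open subgroups $H\neq K$ and $J\neq K$, or
\item[(S2)] $G$ is an HNN-extension $H\ast_K^t$ of an open subgroup $H$.
\end{itemize}
For compactly generated $G$, Abels \cite{Abels} extended Stallings' decomposition theorem by showing that such a splitting exists exactly when $G$ has more than one end (see also \cite{KM}). Castellano \cite[Theorem~A*]{Cas} proved that, still for compactly generated $G$, this is equivalent to $\dH^1(G,\Bi(G))\neq0$. For discrete groups, finite generation was removed from Stallings' theorem by Dicks and Dunwoody \cite[Theorem~IV.6.10]{DD}. The corresponding statement for non-discrete groups is recorded as conjectural by Cornulier \cite[\S1.5]{Cor}, who settled the case in which every compact subset lies in a compact open subgroup. Our first result covers all t.d.l.c. groups. Ends are meant in the sense of Specker (cf.~\S\ref{ss:ends}).

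\begin{thmA}
For every t.d.l.c. group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has more than one end;
\item[(b)] $G$ splits non-trivially over a compact open subgroup, or $G$ is the union of a strictly ascending sequence of compact open subgroups;
\item[(c)] $\dH^1(G,\Bi(G))\neq0$;
\item[(d)] $\dH^1(G,P)\neq0$ for some projective module $P$ in $\QGdis$.
\end{itemize}
\end{thmA}

The equivalence of (a) and (b) then follows for every locally compact group which is not compactly generated, totally disconnected or not (cf.~Corollary~\ref{cor:lc}).

\medskip

Discrete groups of cohomological dimension one were classified by Stallings \cite{Stallings} and Swan \cite{Swan} over the integers, and by Dunwoody \cite{Dun} over arbitrary rings. A t.d.l.c. group with $\ccd_\Q(G)\leq1$ is known to be the fundamental group of a graph of profinite groups if it is compactly presented \cite[Theorem~B]{Cas}. Castellano, Marchionna and Weigel \cite[Theorem~B]{CMW} reached the same conclusion for compactly generated groups whose compact open subgroups have bounded Haar measure; such groups are unimodular. Closely related to the compactly generated case is Margolis' theorem that the quasi-geodesic spaces of coarse cohomological dimension one are the unbounded quasi-trees \cite[Theorem~10.2]{Mar}. The general problem is stated as open in \cite[\S5]{CMN}. Our second result solves it.

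\begin{thmB}
For every t.d.l.c. group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $\ccd_\Q(G)\leq1$;
\item[(ii)] $G$ acts on a tree with compact open vertex stabilizers;
\item[(iii)] $G$ is topologically isomorphic to the fundamental group of a graph of profinite groups.
\end{itemize}
If $G$ is compactly generated, the graph in {\rm(iii)} can be chosen finite.
\end{thmB}

The compactly generated case already answers \cite[Question~1]{Cas} and \cite[Question~D]{CMW} (cf.~Corollary~\ref{cor:coh}).

\medskip

For discrete groups, both theorems are consequences of the almost stability theorem \cite[Theorem~III.8.5]{DD}, whose proof was later simplified by Dicks \cite{Dicks}. That theorem concerns finite stabilizers. We prove the following counterpart for compact open ones.

\begin{thmC}
Let $G$ be a t.d.l.c. group, let $P$ be projective in $\QGdis$, and let $d\colon G\to P$ be a continuous derivation. Then $G$ acts without inversions on a tree with compact open edge stabilizers in such a way that a subgroup $H\leq G$ fixes a vertex if, and only if, $d|_H$ is principal.
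\end{thmC}

Its proof is intertwined with that of a relative form of Theorem~B; for the discrete case see \cite[Chapter~IV]{DD}. For a set $X$, let $\Delta(X)$ denote the kernel of the augmentation $\Q[X]\to\Q$.

\begin{thmD}
Let $G$ be a t.d.l.c. group and let $X$ be a non-empty $G$-set with open stabilizers. Then $\Delta(X)$ is projective in $\QGdis$ if, and only if, $X$ is a $G$-subset of the vertex set of a $G$-tree in which all edges, and all vertices outside $X$, have compact open stabilizers.
\end{thmD}

The proofs use neither accessibility nor the decomposition theorem for compactly generated groups. When $G$ is $\sigma$-compact, we put positive real weights on all pairs of points of the affine space defined by $d$, and obtain the tree directly from cuts of minimal weight (\S\ref{ss:thin} and \S\ref{ss:count}). The passage to arbitrary groups is carried out on the modules $\Delta(X)$ (\S\ref{ss:proj} and \S\ref{ss:trees}). Theorems~A and~B are deduced in Sections~\ref{s:dec} and~\ref{s:cd}.

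\section{Preliminaries on trees and ends}

A subset of a locally compact group is \emph{bounded} if its closure is compact. The complement of a subset $A$ is denoted by $A^*$. Unless stated otherwise, $G$ is a t.d.l.c. group. A $G$-set is \emph{discrete} if its stabilizers are open, and \emph{proper} if they are compact and open. A bounded subset of $G$ moves a point of a discrete $G$-set to finitely many points. If $E$ is proper, $e\in E$ and $F\subseteq E$ is finite, then $\{g\in G\mid ge\in F\}$ is compact. In particular, non-empty finite subsets of $E$ and non-zero elements of $\Q[E]$ have compact stabilizers.

\subsection{Graphs}
Graphs are taken in the sense of Serre \cite{Serre}: a graph $\Gamma$ has vertex set $\V(\Gamma)$ and edge set $\E(\Gamma)$, and an edge $\eue$ has an origin $o(\eue)$, a terminus $t(\eue)$ and an inverse $\bar\eue$. In a \emph{$G$-graph} (\emph{$G$-forest}, \emph{$G$-tree}) the action is required to have open stabilizers and no inversions. A compact group acting on a tree in this way has finite orbits, so it fixes a vertex. We write $\pi_0(\Gamma)$ for the set of components of $\Gamma$, and $\underline\E(\Gamma)$ for the quotient of $\Q[\E(\Gamma)]$ by the relations $\bar\eue=-\eue$. The basis element of $\Q[X]$ corresponding to $x\in X$ is denoted by $[x]$.

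\begin{fact}[{cf.~\cite[\S2.1]{Cas}}]\label{fact:tree}
A non-empty graph $\Gamma$ is a tree if, and only if, the map $\underline\E(\Gamma)\to\Delta(\V(\Gamma))$, $\eue\mapsto[t(\eue)]-[o(\eue)]$, is bijective.
\end{fact}

Let $X$ be a non-empty discrete $G$-set. A \emph{tree over $X$} is a $G$-tree $T$ as in Theorem~D, i.e., $X$ is a $G$-subset of $\V(T)$, and both $\E(T)$ and $\V(T)\setminus X$ are proper. We shall build such trees by the usual procedure of blowing up vertices.

\begin{lem}\label{lem:blow}
Let $F$ and $S$ be $G$-forests such that $\E(S)$ is proper and $\pi_0(F)$ is identified with a $G$-subset of $\V(S)$. Then there is a $G$-forest $F'\supseteq F$ with
\[
\V(F')=\V(F)\sqcup(\V(S)\setminus\pi_0(F)),\qquad\E(F')=\E(F)\sqcup\E(S),
\]
which becomes $S$ when each component of $F$ is contracted to a vertex. In particular, $\pi_0(F')=\pi_0(S)$.
\end{lem}

\begin{proof}
Let $\eue$ run over representatives of the orbits of those edges of $S$ whose terminus is a component $C$ of $F$. The compact group $G_\eue$ fixes a vertex $v$ of the tree $C$. Declare $gv$ to be the terminus of $g\eue$, and the origin of $g\bar\eue$, for all $g\in G$. The resulting $G$-graph is a forest, since contracting disjoint subtrees turns it into the forest $S$.
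\end{proof}

Two subsets $A,B$ of a set $X$ are \emph{nested} if one of the four \emph{corners} $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ is empty. A subset \emph{separates} two points if it contains exactly one of them. By a \emph{tree set} we mean a set of pairwise nested non-empty subsets of $X$, closed under complements, such that any two points are separated by only finitely many of its members.

\begin{fact}[{Dunwoody; cf.~\cite[\S II.1]{DD}, \cite[\S4]{Dicks}}]\label{fact:dun}
Let $X$ be a non-empty $G$-set and let $\ca N$ be a $G$-invariant tree set. Then $G$ acts, possibly with inversions, on a tree $T$ with $\E(T)=\ca N$ and $\bar A=A^*$. Moreover, there is a $G$-map $\phi\colon X\to\V(T)$ such that $x\in A$ if, and only if, $\phi(x)$ lies on the same side of the edge $A$ as $o(A)$.
\end{fact}

\subsection{The number of ends}\label{ss:ends}
Let $G$ be any locally compact group. A subset $A\subseteq G$ is \emph{almost invariant} if $AC\setminus A$ is bounded for every compact $C\subseteq G$. This property passes to $A^*$ and is not affected by bounded changes of $A$. We call $A$ \emph{non-trivial} if both $A$ and $A^*$ are unbounded. Following Specker, $G$ has \emph{more than one end} if it contains a non-trivial almost invariant set (cf.~\cite[\S1.5]{Cor}).

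If $K$ is a compact open subgroup, an almost invariant set $A$ may be replaced by $AK$. A set $A=AK$ is almost invariant if, and only if, $A\sd Ag$ is bounded for every $g\in G$.

If moreover $G$ is compactly generated, there is a finite symmetric set $S\subseteq G\setminus K$ with $G=\langle K,S\rangle$. Joining $gK$ to $gsK$, for $g\in G$ and $s\in S$, gives a connected locally finite graph on $G/K$, the \emph{rough Cayley graph}. A set $A=AK$ is almost invariant exactly when finitely many edges leave $A/K$. So for compactly generated t.d.l.c. groups the definition agrees with the one by rough ends used in \cite{Cas,KM}.

We say that $A$ \emph{cuts} a coset if the coset meets both $A$ and $A^*$.

\begin{lem}[{cf.~\cite[Lemma~2.2]{Cor}}]\label{lem:cosets}
Let $A$ be an almost invariant subset of a locally compact group, and let $L$ be an open subgroup. If $L$ is compactly generated (resp.~$\sigma$-compact), then $A$ cuts only finitely (resp.~countably) many cosets $xL$.
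\end{lem}

\begin{proof}
The group $L$ is generated by one (resp.~countably many) compact symmetric sets $C$. A coset which is cut meets one of the bounded sets $AC\setminus A$, and a bounded set meets finitely many cosets.
\end{proof}

\subsection{Thin cuts}\label{ss:thin}
Let $X$ be a countable $G$-set. By a \emph{pair} we mean a $2$-element subset of $X$. Let $w$ be a $G$-invariant function from the set of pairs to the positive reals such that, for every $\varepsilon>0$, only finitely many values of $w$ exceed $\varepsilon$. The weight $w(\Omega)\in[0,\infty]$ of a set $\Omega$ of pairs is the sum of the weights of its members. For $A\subseteq X$, let $\delta A$ be the set of pairs separated by $A$, and define the \emph{norm} $\nm A=w(\delta A)$.

We give $2^X$ the compact metrizable topology of pointwise convergence. By Fatou's lemma the norm is lower semicontinuous. Since $\delta(A\sd B)=\delta A\sd\delta B$, sets of finite norm satisfy
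\[
\nm{A\sd B}=\nm B-\nm A+2w(\delta A\setminus\delta B).
\]
If $A_i\to A$ and the norms $\nm{A_i}$ are bounded, then $\nm A<\infty$, and $w(\delta A\setminus\delta A_i)\to0$ by dominated convergence. Therefore
\begin{equation}\label{eq:BL}
\nm{A_i\sd A}=\nm{A_i}-\nm A+o(1)\qquad(i\to\infty).
\end{equation}

Let $\ca B_r$ be the Boolean subalgebra of $2^X$ generated by the sets of norm less than $r$; it always contains $\emptyset$ and $X$. A set $A$ is a \emph{thin cut} if $\nm A\leq1$ and $A\notin\ca B_{\nm A}$. Complements and $G$-translates of thin cuts are thin, and
\begin{equation}\label{eq:thin}
\text{if $A=B\sd C$ is thin, then }\max\{\nm B,\nm C\}\geq\nm A.
\end{equation}
Two thin cuts $A,B$ are \emph{equivalent} if they have the same norm $r$ and $A\sd B\in\ca B_r$.

\begin{lem}\label{lem:nested}
Any two thin cuts are nested.
\end{lem}

\begin{proof}
Suppose that $A,B$ are thin, $\nm A\leq\nm B$, and no corner is empty. Then $\nm A+\nm B$ exceeds the sum of the norms of two opposite corners by twice the weight of the pairs joining the other two corners, and this weight is positive.

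By \eqref{eq:thin} for $B$, after replacing $A$ by $A^*$ if necessary, we have $\nm{A\cap B}\geq\nm B$. Hence $\nm{A^*\cap B^*}<\nm A\leq\nm B$. Now \eqref{eq:thin} for $B^*$ gives $\nm{A\cap B^*}\geq\nm B$, and so $\nm{A^*\cap B}<\nm A$. This contradicts \eqref{eq:thin} for $A^*$.
\end{proof}

In particular, for $x\neq y$, the thin cuts which contain $x$ and omit $y$ form a chain under inclusion.

\begin{lem}\label{lem:limit}
Let $A_i$ be thin cuts which contain $x$ and omit $y$, and suppose that $A_i\to A$. Then $\nm{A_i\sd A}\to0$, and $A$ is a thin cut equivalent to $A_i$ for all large $i$.
\end{lem}

\begin{proof}
Put $\varepsilon=w(\{x,y\})$. Then $\nm A\geq\varepsilon$, so \eqref{eq:BL} gives $\nm{A_i\sd A}<\nm{A_i}$ for large $i$. For these $i$ we have $\nm A\geq\nm{A_i}$ by \eqref{eq:thin}. A second application of \eqref{eq:BL} shows that $\nm{A_i\sd A}\to0$ and $\nm{A_i}\to\nm A$.

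For large $i,j$ it follows that $\nm{A_i\sd A_j}<\varepsilon\leq\nm{A_i}$, so $\nm{A_j}\geq\nm{A_i}$ by \eqref{eq:thin}. By symmetry, $\nm{A_i}$ is eventually constant, with value $r=\nm A$. For large $i$ we have $A_i\sd A\in\ca B_r$ and $A_i\notin\ca B_r$, whence $A\notin\ca B_r$.
\end{proof}

The thin cuts themselves are not claimed to form a tree set. We obtain one by selecting some members of each equivalence class.

\begin{prop}\label{prop:treeset}
There is a $G$-invariant tree set $\ca N$ consisting of thin cuts with the following property:
\begin{itemize}
\item[$(\ast)$] if $\ca A$ is a Boolean subalgebra of $2^X$, and the norm has a minimum $r\leq1$ on $2^X\setminus\ca A$, then $\ca N\not\subseteq\ca A$.
\end{itemize}
\end{prop}

\begin{proof}
For an equivalence class $\cl$ of thin cuts, put $\cl(x,y)=\{A\in\cl\mid x\in A,\ y\notin A\}$. Suppose this chain is non-empty. As $X$ is countable, its intersection is the limit of a descending sequence of its members. By Lemma~\ref{lem:limit}, the chain has a least element $\min\cl(x,y)$.

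Let $m(\cl)$ be the largest weight of a pair separated by some member of $\cl$; it exists by the assumption on $w$. Call a cut \emph{extremal} if it equals $\min\cl(x,y)$ for some $\cl,x,y$ with $w(\{x,y\})=m(\cl)$. Every class contains an extremal cut. Let $\ca N$ consist of the extremal cuts and their complements. It is $G$-invariant, and its members are pairwise nested by Lemma~\ref{lem:nested}.

Suppose that two points are separated by infinitely many members of $\ca N$. Then there are points $u,v$ and a convergent sequence $A_i\to A$ of distinct extremal cuts which contain $u$ and omit $v$. By Lemma~\ref{lem:limit} we may assume that all $A_i$ lie in one class $\cl$, and that $\nm{A_i\sd A}<m(\cl)$. Write $A_i=\min\cl(x_i,y_i)$ with $w(\{x_i,y_i\})=m(\cl)$. The pair $\{x_i,y_i\}$ belongs to $\delta A_i$, and it is too heavy to belong to $\delta(A_i\sd A)$. So it belongs to $\delta A$. Since $\nm A<\infty$, there are only finitely many possibilities for $(x_i,y_i)$, hence for $A_i$. This contradiction shows that $\ca N$ is a tree set.

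In the situation of $(\ast)$ we have $\ca B_r\subseteq\ca A$. So a set $A\notin\ca A$ of norm $r$ is thin, and an extremal cut equivalent to $A$ lies outside $\ca A$.
\end{proof}

\begin{rem}
Thin cuts and the corner argument come from \cite[\S II.2]{DD}, and structure trees for weighted graphs appear in \cite{DunNet}. The idea of counting all pairs in order to get a strict inequality is Bergman's \cite{Bergman}; it was used to produce nested sets by Bowditch and Dunwoody (cf.~\cite[\S5]{Dicks}). Those arguments rely on the norms being well ordered, which need not be the case here. Our substitute is \eqref{eq:BL}, an elementary instance of the Brezis--Lieb lemma \cite{BL}.
\end{rem}

\section{First degree cohomology}

\subsection{Projective modules}
A module in $\QGdis$ is projective if, and only if, it is a direct summand of $\Q[E]$ for a proper $G$-set $E$ (cf.~\cite[Proposition~3.2 and Corollary~3.3]{CW}). If the module is countably generated, $E$ can be chosen with countably many orbits. For an open subgroup $H$, it follows that restriction to $H$ and induction $\ind_H^G=\QG\otimes_{\Q[H]}-$ preserve projectives. A discrete $\Q[H]$-module $M$ is a direct summand of the restriction of $\ind_H^GM$. Hence $M$ is projective if, and only if, $\ind_H^GM$ is. Also, if $\ind_H^GM$ is countably generated then so is $M$, namely by the elements of $M$ needed to write down the generators.

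The module $\Bi(G)$ is the direct limit of the modules $\Q[G/U]$, for $U$ compact open, along the injections which send $gU$ to the average of the cosets of $U'\leq U$ contained in it.

\begin{lem}\label{lem:bi}
The module $\Bi(G)$ is projective, and it has $\Q[G/U]$ as a direct summand for every compact open subgroup $U$.
\end{lem}

\begin{proof}
Restricting the limit to open subgroups of $U$ gives $\Bi(G)\cong\ind_U^G\Bi(U)$. By Maschke's theorem all discrete $\Q[U]$-modules are semisimple. So $\Bi(U)$ is projective, and its submodule $\Q[U/U]$ is a direct summand.
\end{proof}

The next lemma is the easy half of Theorem~D.

\begin{lem}\label{lem:easy}
If there is a tree $T$ over $X$, then $\Delta(X)$ is projective.
\end{lem}

\begin{proof}
By Fact~\ref{fact:tree}, $\Delta(\V(T))$ is the permutation module on a $G$-invariant orientation of $T$. So the last two terms of the exact sequence
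\begin{equation}\label{eq:ses}
0\longrightarrow\Delta(X)\longrightarrow\Delta(\V(T))\longrightarrow\Q[\V(T)\setminus X]\longrightarrow0
\end{equation}
are projective, and hence so is the first.
\end{proof}

\subsection{Derivations}\label{ss:der}
Let $M$ be in $\QGdis$. A \emph{derivation} is a map $d\colon G\to M$ with $d(gh)=d(g)+gd(h)$. It is continuous exactly when it vanishes on a compact open subgroup. It is \emph{principal} if $d(g)=gm-m$ for some $m\in M$. By \cite[\S3.2]{Cas}, $\dH^1(G,M)$ is the space of continuous derivations modulo the principal ones.

For a continuous derivation $d$, let $M_d$ be the set $M$ with the affine action
\[
g*m=gm+d(g).
\]
This is a discrete $G$-set. A subgroup $H$ fixes a point of $M_d$ if, and only if, $d|_H$ is principal. A compact subgroup always does so, since it fixes the barycentre of any of its orbits.

\subsection{The almost invariant functions}
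A function $f\colon G\to\Q$ is \emph{almost invariant} if $\{x\mid f(xg)\neq f(x)\}$ is bounded for every $g\in G$. It is \emph{almost constant} if it is constant outside a bounded set. The following is a variant of \cite[\S3.3]{Cas}.

\begin{lem}\label{lem:aif}
Let $f$ be almost invariant and not almost constant. Suppose there are compact open subgroups $U,K$ with $f(uxk)=f(x)$ for all $u\in U$, $x\in G$, $k\in K$. Then $\dH^1(G,\Bi(G))\neq0$.
\end{lem}

\begin{proof}
Define $\alpha\colon G/U\to\Q$ by $\alpha(xU)=f(x^{-1})$, and put $d(g)=g\alpha-\alpha$. Then $d(g)(xU)=f(x^{-1}g)-f(x^{-1})$. So $d$ is a derivation with values in $\Q[G/U]$ which vanishes on $K$. If $d(g)=gm-m$ with $m\in\Q[G/U]$, then $\alpha-m$ is constant, and $f$ is almost constant. Thus $\dH^1(G,\Q[G/U])\neq0$, and Lemma~\ref{lem:bi} applies.
\end{proof}

\section{The almost stability theorem}

In this section we prove Theorems~C and~D. Elements of $\Q[E]$ are regarded as finitely supported functions on $E$.

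\subsection{The $\sigma$-compact case}\label{ss:count}

\begin{prop}\label{prop:count}
Let $G$ be $\sigma$-compact, let $E$ be a countable proper $G$-set, and let $d\colon G\to\Q[E]$ be a continuous derivation. Then there is a tree over $X=\Q[E]_d$.
\end{prop}

\begin{proof}
We may assume $E\neq\emptyset$, so that $X$ is countably infinite. Since $g*x-g*y=g(x-y)$, the stabilizer of a pair $\{x,y\}$ preserves $\supp(x-y)$. Hence the pairs form a proper $G$-set.

\smallskip\noindent\textbf{Step 1. The weights.}
Call the sets $W(e,q)=\{x\in X\mid x(e)=q\}$, for $e\in E$ and $q\in\Q$, \emph{walls}. Enumerate the $G$-orbits of pairs as $O_1,O_2,\dots$, and let $\{x,y\}\in O_n$. If $W(e,q)$ separates $g*x$ and $g*y$, then $ge'=e$ for some $e'\in\supp(x-y)$. For given $e'$, these elements $g$ lie in one left coset of $G_{e'}$. So every wall separates at most
\[
c_n=\sum_{e'\in\supp(x-y)}|G_{e'}:G_{e'}\cap G_x\cap G_y|<\infty
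\]
pairs of $O_n$. Give each pair of $O_n$ the weight $2^{-n}/c_n$. Then \S\ref{ss:thin} applies, and every wall has norm at most $1$. Let $\ca N$ be given by Proposition~\ref{prop:treeset}, and let $T$ and $\phi$ be given by Fact~\ref{fact:dun}.

\smallskip\noindent\textbf{Step 2. The map $\phi$ is injective and $\E(T)$ is proper.}
Let $x\neq y$. The sets separating $x$ and $y$ form a compact subset of $2^X$ which contains a wall, so the norm has a minimum $r\leq1$ on it. The remaining sets form a Boolean subalgebra. By $(\ast)$, some member of $\ca N$ separates $x$ and $y$. Thus $\phi(x)\neq\phi(y)$.

Let $A\in\ca N$, $x\in A$ and $y\notin A$. The open subgroup $G_x\cap G_y$ preserves the finite chain of members of $\ca N$ which contain $x$ and omit $y$, so it fixes $A$. Hence $G_A$ is open. It is compact, because it preserves the finite non-empty set of pairs in $\delta A$ of weight at least $w(\{x,y\})$.

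We now replace $T$ by its barycentric subdivision and identify $X$ with $\phi(X)$. Then $T$ is a $G$-tree with proper edge set. For each $A\in\ca N$, some edge of $T$ has $A$ on one side and $A^*$ on the other.

\smallskip\noindent\textbf{Step 3. A compactly generated open subgroup $H$ which fixes a vertex $v\notin X$ is compact.}
Suppose that $H$ is not compact. We shall find a point of $X$ fixed by $H$. Then $H$ fixes an edge of $T$, contrary to Step~2.

Write $H=\langle K,S\rangle$ as in \S\ref{ss:ends}, where $d$ vanishes on $K$. For $A\subseteq X$ put
\[
\widehat A=\{h\in H\mid h*0\in A\}=\{h\in H\mid d(h)\in A\}.
\]
The sets $A$ for which $\widehat A$ or $H\setminus\widehat A$ is bounded form an $H$-invariant Boolean subalgebra $\ca A$ of $2^X$.

First, $\ca N\subseteq\ca A$. Indeed, let $A\in\ca N$, and let $\eue$ be an edge separating $A$ from $A^*$. We may assume that $v$ is on the side of $A^*$. For $h\in\widehat A$, the edge $\eue$ separates $v=hv$ from $h*0$. So $h^{-1}\eue$ is one of the finitely many edges separating $v$ from $0$, and $\widehat A$ is bounded.

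Next, every wall belongs to $\ca A$. Otherwise $r=\inf\{\nm A\mid A\notin\ca A\}$ is at most $1$. Choose $A_i\notin\ca A$ of finite norm with $\nm{A_i}\to r$. Each $\widehat{A_i}$ is a union of cosets $hK$, different from $\emptyset$ and $H$. So there are $h_i\in\widehat{A_i}$ and $s_i\in S$ with $h_is_i\notin\widehat{A_i}$. Replace $A_i$ by $h_i^{-1}*A_i$ and pass to a subsequence. We may then assume that $A_i\to A$, and that $0\in A_i$ and $d(s)\notin A_i$ for a fixed $s\in S$. Thus $0<\nm A\leq r$, and \eqref{eq:BL} gives
\[
\nm{A_i\sd A}\longrightarrow r-\nm A<r.
\]
Hence $A_i\sd A\in\ca A$ for large $i$, and so $A\notin\ca A$. The infimum $r$ is therefore attained, and $(\ast)$ contradicts $\ca N\subseteq\ca A$.

Finally we construct the fixed point. For $e\in E$ define $f_e\colon H\to\Q$ by $f_e(h)=d(h)(e)$. Then
\begin{equation}\label{eq:coc}
f_e(gh)=f_e(g)+f_{g^{-1}e}(h)\qquad(g,h\in H).
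\end{equation}
Let $\Sigma$ be the finite set $\bigcup_{s\in S}\supp d(s)$. By \eqref{eq:coc}, $f_e$ is constant on the cosets $gK$, and $f_e(gs)=f_e(g)$ for $s\in S$ unless $g^{-1}e\in\Sigma$. So $f_e=0$ if $e\notin H\Sigma$. For any $e$, the function $f_e$ changes along only finitely many edges of the rough Cayley graph of $H$, and therefore takes finitely many values. One of its fibres is thus unbounded. Since the fibres are the sets $\widehat{W(e,q)}$ and the walls lie in $\ca A$, the function $f_e$ has a constant value $c(e)$ outside a bounded set.

Choosing $h$ in \eqref{eq:coc} outside a suitable bounded set, we get
\begin{equation}\label{eq:fix}
c(e)=f_e(g)+c(g^{-1}e)\qquad(g\in H,\ e\in E).
\end{equation}
In particular $c(g^{-1}e)=0$ for all $g$ outside a bounded set, so $c$ has finite support on each $H$-orbit. It vanishes outside $H\Sigma$. Hence $c\in\Q[E]$, and \eqref{eq:fix} says that $g*c=c$ for all $g\in H$.

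\smallskip\noindent\textbf{Step 4. The vertices outside $X$.}
Let $v\in\V(T)\setminus X$. As $G_v$ is $\sigma$-compact, Step~3 shows that it is the union of compact open subgroups $K_0\leq K_1\leq\cdots$. Joining $gK_n$ to $gK_{n+1}$ defines a $G_v$-tree $T_v$ with vertex set $\bigsqcup_nG_v/K_n$, all of whose stabilizers are compact and open. Let $F=\bigsqcup_vG\times_{G_v}T_v$, where $v$ runs over orbit representatives in $\V(T)\setminus X$. Then $\pi_0(F)=\V(T)\setminus X$, and Lemma~\ref{lem:blow} applied to $F$ and $T$ yields a tree over $X$.
\end{proof}

\subsection{Affine actions have projective augmentation modules}\label{ss:proj}
The saturated couples in the next proof are modelled on the subgroups used in the transfinite induction of \cite[Chapter~III]{DD}. Here they serve only to split a map of modules.

\begin{prop}\label{prop:proj}
Let $G$ be any t.d.l.c. group, let $E$ be a proper $G$-set, let $d\colon G\to\Q[E]$ be a continuous derivation, and let $X=\Q[E]_d$. Then $\Delta(X)$ is projective.
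\end{prop}

\begin{proof}
Let $K$ be a compact open subgroup on which $d$ vanishes. We argue by induction on the cardinal $\kappa=\max\{\aleph_0,|G:K|,|E|\}$. For $\kappa=\aleph_0$, apply Proposition~\ref{prop:count} and Lemma~\ref{lem:easy}. Assume $\kappa>\aleph_0$.

Let $K\leq H\leq G$ and $D\subseteq E$. Call the couple $(H,D)$ \emph{saturated} if
\[
HD=D,\qquad d(H)\subseteq\Q[D],\qquad gD\cap D=\emptyset\quad\text{for all }g\in G\setminus H.
\]
The sets $H/K\sqcup D$ arising from saturated couples are precisely the subsets of $G/K\sqcup E$ which contain the coset $K$ and are closed under these rules:
\begin{itemize}
\item given $gK$ and $g'K$, add the cosets contained in $gKg'K$ or in $Kg^{-1}K$;
\item given $gK$, add the points of $\supp d(g)$;
\item given $gK$ and $e$, add the points of $gKe$;
\item given $e$ and $e'$, add the cosets which meet $\{g\mid ge=e'\}$.
\end{itemize}
Each application of a rule adds finitely many elements. Enumerate $G/K\sqcup E$ in order type $\kappa$, and let $(H_\alpha,D_\alpha)$ correspond to the closure of $K$ and the first $\alpha$ elements. These couples form an ascending chain, continuous at limit ordinals, with union $(G,E)$. For $\alpha<\kappa$, both $|H_\alpha:K|$ and $|D_\alpha|$ are at most $\max\{\aleph_0,|\alpha|\}<\kappa$.

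Fix $\alpha<\kappa$ and write $(H,D)=(H_\alpha,D_\alpha)$. The subset $X_\alpha=\Q[D]$ of $X$ is invariant under the affine action of $H$, and $\Delta(X_\alpha)$ is projective over $H$ by induction. We claim that the natural map
\[
\iota\colon\ind_H^G\Delta(X_\alpha)\longrightarrow\Delta(X)
\]
is split injective. Restriction of functions to $D$ is a retraction $\pi\colon X\to X_\alpha$ which commutes with the affine action of $H$. Let $\pi_*\colon\Delta(X)\to\Delta(X_\alpha)$ be the induced map, and put
\[
\rho(m)=\sum_{gH\in G/H}g\otimes\pi_*(g^{-1}m),\qquad m\in\Delta(X).
\]
For $m=[x]-[y]$, the term of $gH$ vanishes unless $gD$ meets $\supp(x-y)$. As the sets $gD$, $gH\in G/H$, are pairwise disjoint, the sum is finite. So $\rho$ is a well-defined $\QG$-linear map. If $x,y\in X_\alpha$, only the coset $H$ can contribute. Hence $\rho\iota=\mathrm{id}$, proving the claim.

Thus the submodule $M_\alpha$ of $\Delta(X)$ generated by $\Delta(X_\alpha)$ is a projective direct summand. Consequently $M_{\alpha+1}=M_\alpha\oplus C_\alpha$ with $C_\alpha$ projective. The chain $(M_\alpha)_{\alpha<\kappa}$ is continuous and has union $\Delta(X)$. So $\Delta(X)=M_0\oplus\bigoplus_{\alpha<\kappa}C_\alpha$ is projective.
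\end{proof}

\subsection{From projective modules to trees}\label{ss:trees}

\begin{lem}\label{lem:cg}
Let $G$ be any t.d.l.c. group and let $X$ be a non-empty discrete $G$-set. If $\Delta(X)$ is projective and countably generated, then there is a tree over $X$.
\end{lem}

\begin{proof}
\textbf{Case 1.} Suppose that $G$ is $\sigma$-compact. Then $\Delta(X)\oplus Q=\Q[E]$ for some module $Q$ and some countable proper $G$-set $E$. Fix $x_0\in X$ and put $d(g)=[gx_0]-[x_0]$. The map $x\mapsto[x]-[x_0]$ embeds $X$ as a $G$-subset of $\Q[E]_d$. By Proposition~\ref{prop:count}, it suffices to show that every point $(m,q)\in\Delta(X)\oplus Q$ outside $X$ has compact stabilizer.

This stabilizer fixes $q$ and $m+[x_0]$ under the linear actions. If $q\neq0$, it is compact. If $q=0$, then $m+[x_0]$ has augmentation $1$ and is not a basis element, so its support contains two points $y\neq z$. A subgroup of finite index of the stabilizer then fixes the non-zero element $[y]-[z]$ of $\Q[E]$, and again the stabilizer is compact.

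\smallskip\noindent\textbf{Case 2.} Let $G$ be arbitrary. Consider couples $(H,Z)$, where $H$ is a $\sigma$-compact open subgroup and $Z\subseteq X$ is non-empty, countable and $H$-invariant. Each gives a map $\iota_{H,Z}\colon\ind_H^G\Delta(Z)\to\Delta(X)$. We first find a couple for which this map is bijective.

Choose $(H_0,Z_0)$ so that the map is surjective. Given $(H_n,Z_n)$ with $\iota_{H_n,Z_n}$ surjective, this map splits, so its kernel is countably generated. Write each generator as a finite sum $\sum g_j\otimes m_j$. Let $H_{n+1}$ be generated by $H_n$ and all the $g_j$ which occur, and let $Z_{n+1}=H_{n+1}Z_n$. In $\ind_{H_{n+1}}^G\Delta(Z_{n+1})$ each generator becomes $1\otimes\sum g_jm_j=0$. Put $H=\bigcup H_n$ and $Z=\bigcup Z_n$. Every element of $\ker\iota_{H,Z}$ comes from some $\ker\iota_{H_n,Z_n}$, and so it is zero. Thus $\iota_{H,Z}$ is bijective.

It follows that $\Delta(Z)$ is projective over $H$. By Case~1 there is an $H$-tree $S$ over $Z$. Let $T$ be the $G$-graph obtained from $X\sqcup(G\times_HS)$ by identifying the vertex $(g,z)$ with $gz\in X$, for all $g\in G$ and $z\in Z$. The $G$-sets
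\[
\E(T)=G\times_H\E(S)\quad\text{and}\quad\V(T)\setminus X=G\times_H(\V(S)\setminus Z)
\]
are proper. The sequence induced from \eqref{eq:ses} for $(S,Z)$ maps to the sequence \eqref{eq:ses} for $(T,X)$, which is exact for any graph containing $X$. The two outer maps are bijective, hence so is $\ind_H^G\Delta(\V(S))\to\Delta(\V(T))$. Since $\underline\E(T)=\ind_H^G\underline\E(S)$, Fact~\ref{fact:tree} shows that $T$ is a tree.
\end{proof}

As in Swan's argument \cite{Swan}, we now use Kaplansky's theorem \cite[Theorem~1]{Kap}: over any ring, a direct summand of a direct sum of countably generated modules is itself a direct sum of countably generated modules.

\begin{proof}[Proof of Theorem~D]
One implication is Lemma~\ref{lem:easy}. Suppose that $\Delta(X)$ is projective. By Kaplansky's theorem, $\Delta(X)=\bigoplus_{i\in I}P_i$ with each $P_i$ countably generated and projective. For a $G$-invariant equivalence relation $R$ on $X$, put
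\[
N(R)=\ker(\Q[X]\to\Q[X/R])=\operatorname{span}_\Q\{[x]-[y]\mid(x,y)\in R\}.
\]
Call $R$ \emph{adapted} if $N(R)=\bigoplus_{i\in J}P_i$ for some $J\subseteq I$. Equality is adapted, and so is the union of a chain of adapted relations.

Every adapted $R\neq X\times X$ is strictly contained in an adapted $R'$ with $N(R')/N(R)$ countably generated. Indeed, let $C_0$ consist of one element of $(X\times X)\setminus R$. Given a countable set $C_n\subseteq X\times X$, the differences $[x]-[y]$ with $(x,y)\in C_n$ lie in $\bigoplus_{i\in J_n}P_i$ for some countable $J_n$. Choose a countable $C_{n+1}\supseteq C_n$ whose differences generate a module containing this sum. Let $R'$ be the $G$-invariant equivalence relation generated by $R$ and all the $C_n$. Then $N(R')$ is the sum of $N(R)$ and the $P_i$ with $i\in\bigcup_nJ_n$, as required.

By transfinite recursion we obtain a chain $(R_\alpha)_{\alpha\leq\lambda}$ of adapted relations, continuous at limit ordinals, from equality to $X\times X$, in which every $N(R_{\alpha+1})/N(R_\alpha)$ is projective and countably generated. We construct an ascending chain of $G$-forests $F_\alpha$ with $X\subseteq\V(F_\alpha)$ such that
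\begin{itemize}
\item[(1)] $\E(F_\alpha)$ and $\V(F_\alpha)\setminus X$ are proper;
\item[(2)] the inclusion of $X$ induces a bijection $X/R_\alpha\to\pi_0(F_\alpha)$.
\end{itemize}
Let $F_0$ be $X$ with no edges, and take unions at limit ordinals. Suppose that $F_\alpha$ is given. Let $Y$ run over representatives of the $G$-orbits of fibres of $X/R_\alpha\to X/R_{\alpha+1}$, and let $G_Y$ be the setwise stabilizer of $Y$, an open subgroup. Then
\[
N(R_{\alpha+1})/N(R_\alpha)\cong\ker\bigl(\Q[X/R_\alpha]\to\Q[X/R_{\alpha+1}]\bigr)\cong\bigoplus_Y\ind_{G_Y}^G\Delta(Y).
\]
So each $\Delta(Y)$ is projective and countably generated over $G_Y$. By Lemma~\ref{lem:cg} there is a $G_Y$-tree $S_Y$ over $Y$. The $G$-forest $S=\bigsqcup_YG\times_{G_Y}S_Y$ contains $X/R_\alpha=\pi_0(F_\alpha)$ in its vertex set. Its edges and its other vertices have compact open stabilizers, and $\pi_0(S)=X/R_{\alpha+1}$. Lemma~\ref{lem:blow} now provides $F_{\alpha+1}$.

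The last forest $F_\lambda$ is a tree over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Write $P$ as a direct summand of $\Q[E]$ with $E$ proper, and let $X=\Q[E]_d$. The restriction of $d$ to a subgroup is principal in $P$ if, and only if, it is principal in $\Q[E]$. By Proposition~\ref{prop:proj} and Theorem~D there is a tree $T$ over $X$. The stabilizer of a vertex outside $X$ is compact, and so it fixes a point of $X$. Hence a subgroup fixes a vertex of $T$ exactly when it fixes a point of $X$. By \S\ref{ss:der}, this is the assertion.
\end{proof}

\begin{rem}
For discrete $G$, the theorem of Dicks and Dunwoody gives a tree whose vertex set is exactly $X$. We allow additional vertices with compact stabilizers, which makes no difference to the applications below.
\end{rem}

\section{The decomposition theorem}\label{s:dec}

We prove Theorem~A through the implications $(a)\Rightarrow(c)\Rightarrow(d)\Rightarrow(b)\Rightarrow(a)$. The second one is Lemma~\ref{lem:bi}.

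Suppose that $G$ is the union of compact open subgroups $K_0<K_1<\cdots$. As in the classical case of locally finite groups, consider
\begin{equation}\label{eq:layers}
B=\bigcup_{n\geq0}(K_{2n+1}\setminus K_{2n}).
\end{equation}
Every compact set lies in some $K_m$, and $BK_m\setminus B\subseteq K_m$. So $B$ is a non-trivial almost invariant set. Moreover $K_0BK_0=B$.

\begin{proof}[Proof of $(a)\Rightarrow(c)$]
Let $A=AK$ be a non-trivial almost invariant set, with $K$ a compact open subgroup. We produce a function as in Lemma~\ref{lem:aif}. The point is to achieve invariance under an open subgroup on the left.

\smallskip\noindent\textbf{Case 1.} Suppose that $G$ is compactly generated. The edges of a rough Cayley graph which leave $A/K$ form a finite non-empty set. Let $U$ be the compact open subgroup fixing their endpoints. As the graph is connected, $A$ is determined by these edges, so $UA=A$. Take the characteristic function of $A$.

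\smallskip\noindent\textbf{Case 2.} Suppose that $G$ is the union of a strictly ascending sequence of compact open subgroups. Take the characteristic function of the set \eqref{eq:layers}.

\smallskip\noindent\textbf{Case 3.} In the remaining case, we claim that there is a non-compact open subgroup $L$ with a coset $yL$ which is not cut by $A$. If some compactly generated open subgroup is not compact, let $L$ be such a subgroup; it has infinite index. Otherwise $G$ is not $\sigma$-compact, as we are not in Case~2. We then let $L$ be the union of any strictly ascending sequence of compact open subgroups; it has uncountable index. In both situations the claim follows from Lemma~\ref{lem:cosets}.

Replacing $A$ by $A^*$ if necessary, assume $yL\subseteq A$. Let $U\leq yLy^{-1}$ be a compact open subgroup, with Haar probability measure $\mu$, and put
\[
f(x)=\mu(\{u\in U\mid ux\in A\}).
\]
The set being measured is a union of left cosets of $U\cap xKx^{-1}$. So $f$ is rational-valued, and $f(x)<1$ for $x\notin A$. Clearly $f$ is left $U$-invariant and right $K$-invariant. If $f(xg)\neq f(x)$, then $x$ lies in the bounded set $U(A\sd Ag^{-1})$, so $f$ is almost invariant. Finally, $f=1$ on the unbounded set $yL$, whereas $f<1$ on the unbounded set $A^*$. Hence $f$ is not almost constant.
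\end{proof}

\begin{proof}[Proof of $(d)\Rightarrow(b)$]
Apply Theorem~C to a non-principal derivation. We obtain a $G$-tree $T$ with compact open edge stabilizers and no fixed vertex.

Suppose that some element of $G$ is hyperbolic. Choose an edge on its axis, and contract all geometric edges outside the orbit of this edge. The element remains hyperbolic, so the new tree has no fixed vertex, and its quotient is a segment or a loop. Bass--Serre theory gives (S1) or (S2).

Otherwise every finite subset $F\subseteq G$ has a non-empty subtree of fixed points (cf.~\cite[\S I.6.5]{Serre}). Fix a vertex $v$, and let $p_F$ be the vertex of this subtree nearest to $v$. For $F\subseteq F'$ we have $p_F\in[v,p_{F'}]$. Since $G$ fixes no vertex, the union of the geodesics $[v,p_F]$ is a ray $\eue_0,\eue_1,\dots$, and every element of $G$ fixes a tail of it. So the groups $G_{\eue_n}$ form an ascending sequence with union $G$. None of them is $G$, so a subsequence is strictly ascending.
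\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(a)$]
For an ascending union, use \eqref{eq:layers}. If $G$ splits, then some $\gamma\in G$ is hyperbolic on the Bass--Serre tree. Let $\eue$ be an edge of its axis, let $v=o(\eue)$, and let $A$ be the set of all $x\in G$ such that $\eue$ does not separate $xv$ from $v$. Then $AG_\eue=A$. If $x\in A\sd Ag^{-1}$, then $x^{-1}\eue$ is one of the finitely many edges separating $v$ from $gv$. So $A$ is almost invariant. Both $A$ and $A^*$ contain powers of $\gamma$ which move $v$ arbitrarily far, so both are unbounded.
\end{proof}

Abels' theory \cite{Abels} covers compactly generated locally compact groups. The following corollary treats all the others, and thus establishes the splitting theorem left as conjectural in \cite[\S1.5]{Cor}.

\begin{cor}\label{cor:lc}
Let $G$ be a locally compact group which is not compactly generated. Then $G$ has more than one end if, and only if, it satisfies condition {\rm(b)} of Theorem~A.
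\end{cor}

\begin{proof}
The identity component $G^\circ$ lies in every open subgroup. If it is compact, each of the two conditions holds for $G$ exactly when it holds for the t.d.l.c. group $G/G^\circ$, and Theorem~A applies.

Suppose that $G^\circ$ is not compact, so that (b) fails. Let $A$ be almost invariant and let $L$ be a compactly generated open subgroup. If $xL\subseteq A$ and $yL\subseteq A^*$, then $Ax^{-1}y\setminus A$ contains the unbounded set $xG^\circ x^{-1}y=yG^\circ$, which is impossible. So we may assume that $A$ contains no coset $xL$. By Lemma~\ref{lem:cosets}, $A$ lies in finitely many such cosets, hence in a compactly generated open subgroup $L'$. For $g\in G\setminus L'$ the set $Ag=Ag\setminus A$ is bounded. Thus $A$ is bounded, and $G$ does not have more than one end.
\end{proof}

\section{T.d.l.c. groups of rational discrete cohomological dimension one}\label{s:cd}

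A \emph{graph of profinite groups} is a connected graph of groups whose vertex and edge groups are profinite and whose edge maps are continuous open embeddings. Its fundamental group is a t.d.l.c. group in which the vertex groups are compact open subgroups. If the graph is finite, this group is compactly presented (cf.~\cite[\S5]{Cas}).

\begin{proof}[Proof of Theorem~B]
Assume (i), and let $K$ be a compact open subgroup. In the exact sequence
\[
0\longrightarrow\Delta(G/K)\longrightarrow\Q[G/K]\longrightarrow\Q\longrightarrow0
\]
the middle term is projective and $\Q$ has projective dimension at most $1$. So $\Delta(G/K)$ is projective. By Theorem~D there is a tree over $G/K$, and all its vertex stabilizers are compact and open. This proves (ii).

In (ii) we may subdivide the tree $T$ so that there are no inversions. By Fact~\ref{fact:tree}, $0\to\underline\E(T)\to\Q[\V(T)]\to\Q\to0$ is then a projective resolution, which gives (i). The equivalence of (ii) and (iii) is the structure theorem of Bass--Serre theory \cite[\S I.5]{Serre}. The isomorphism it provides is a homeomorphism, because it is one on an open vertex group.

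Finally, suppose that $G$ is compactly generated. Let $v\in\V(T)$ and write $G=\langle G_v,S\rangle$ with $S$ finite and $1\in S$. The $G$-translates of the geodesics $[v,sv]$, $s\in S$, form an invariant subtree with finite quotient. It yields a finite graph of profinite groups.
\end{proof}

\begin{cor}\label{cor:coh}
Let $G$ be a t.d.l.c. group with $\ccd_\Q(G)\leq1$. Then every compactly generated closed subgroup of $G$ is the fundamental group of a finite graph of profinite groups. In particular, such a subgroup is compactly presented and accessible.
\end{cor}

\begin{proof}
Condition (ii) of Theorem~B passes to closed subgroups.
\end{proof}

\begin{rem}
Every compact subgroup fixes a non-empty subtree of the $G$-tree $T$ above. So $T$ is a classifying space for the family of compact open subgroups. Hence a t.d.l.c. group with $\ccd_\Q(G)=1$ has geometric dimension $1$ in the sense of \cite[\S5]{CMN}.
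\end{rem}

\end{document}
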